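\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Prb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\supp}{supp}

\title{\Large\bf On the Tur\'an density of complete hypergraphs of large uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $t(s,r)=1-\pi(K_s^{(r)})$ be the limiting minimum density of an $r$-graph in which every $s$ vertices span an edge. Counting gives $t(s,r)\ge 1/\binom sr$. We prove that
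\[
t(s,r)=O_\varepsilon\Bigl((s-r)\big/\tbinom sr\Bigr)\qquad\text{for all } r<s\le(2-\varepsilon)r .
\]
This improves the bounds of Sidorenko, Pikhurko, and Liu and Pikhurko by an unbounded factor whenever $s-r\to\infty$, and by a factor of order $r$ when $s-r$ is linear in $r$. In our construction every $s$ vertices span at least $s-r$ edges, and under this stronger requirement the density is optimal up to a constant factor. We also show that, for each value of $R=s-r$, all large uniformities reduce to those with $r=\Theta(R)$ at the loss of an absolute constant. The constructions use supports of subcodes of a random binary linear code.
\end{abstract}

\section{Introduction}

An \emph{$r$-graph} $G$ is a family of $r$-element subsets, called edges, of a finite vertex set, and $|G|$ denotes the number of its edges. Given an $r$-graph $H$, let $\mathrm{ex}(n,H)$ be the largest size of an $n$-vertex $r$-graph with no copy of $H$. Katona, Nemetz, and Simonovits~\cite{KNS} observed that $\mathrm{ex}(n,H)/\binom nr$ does not increase with $n$. Its limit is the \emph{Tur\'an density} $\pi(H)$. For the complete $r$-graph $K_s^{(r)}$ one usually passes to complements. A \emph{Tur\'an $(n,s,r)$-system} is an $n$-vertex $r$-graph in which every $s$-set contains an edge, and the minimum density of such a system tends to
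\[
t(s,r):=1-\pi(K_s^{(r)}).
\]

Tur\'an~\cite{Turan} proved that $t(s,2)=1/(s-1)$ and asked for the values with $r\ge3$. Very little is known exactly. His conjecture for $r=3$ was recently refuted for all $s\ge5$ by Ma and Zhao~\cite{MaZhao}, and the value $t(5,4)=5/16$ appears in the preprint~\cite{Simplex}. For general parameters even the order of magnitude is unknown. Double counting gives $t(s,r)\ge1/\binom sr$. De Caen~\cite{deCaen} improved this by the factor $s/r$; see~\cite{Poisson} for a recent refinement. It is therefore natural to write $R=s-r$ and to study the ratio
\[
\mu(s,R):=\tbinom sR\, t(s,s-R)\ge1 .
\]

For fixed $R$, Frankl and R\"odl~\cite{FR} showed that $\mu(s,R)=O_R(\log s)$, and Pikhurko~\cite{Pikhurko} removed the dependence on $s$. Gao, Kuang, Pikhurko, and Wang~\cite{GKPW} lowered his constants for $R\le2$. Li, Ma, Wang, Zhang, and Zhu~\cite{LMWZZ} extended his method to the hypergraphs $B_i^{(r)}$ of Balogh, Bohman, Bollob\'as, and Zhao~\cite{BBBZ} with $i$ fixed. These have $r+i-1$ vertices, and the authors of~\cite{LMWZZ} ask what happens when $i$ grows with $r$, for instance linearly. We consider this regime for complete hypergraphs, where the known upper bounds are as follows. All logarithms are natural, and implicit constants depend only on the parameters shown as subscripts.

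\begin{theorem}[\cite{Sidorenko,Pikhurko,LP}]\label{thm:known}
Let $s=r+R$ and $r,R\to\infty$. Then
\[
\mu(s,R)\le(1+o(1))\,R\log\tbinom sR .
\]
If in addition $R=o(\sqrt r)$, then $\mu(s,R)\le(1+o(1))\,R\log R$.
\end{theorem}

Thus the gap to the counting bound is $R\log R$ for small $R$, and at least of order $R^2$ once $R\ge r^{1/2+\varepsilon}$. We reduce it to $O(R)$ for all $R$ up to nearly $r$. Our systems have a stronger property. Let $t_j(s,r)$ be the limiting minimum density of an $r$-graph in which every $s$-set contains at least $j$ edges, and put $\mu_j(s,R):=\binom sR t_j(s,s-R)$. Then $\mu_1=\mu$, and double counting gives $\mu_j\ge j$.

\begin{theorem}\label{thm:main}
For every $\varepsilon>0$ there is a constant $C_\varepsilon$ such that, for all integers $r<s\le(2-\varepsilon)r$,
\[
1-\pi(K_s^{(r)})\le C_\varepsilon\,\frac{s-r}{\binom sr}.
\]
More precisely, with $R=s-r$ we have $R\le\mu_R(s,R)\le C_\varepsilon R$.
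\end{theorem}

The second statement determines the order of magnitude of $t_{s-r}(s,r)$ in the whole range. For $t(s,r)$ itself a factor of order $s-r$ remains between the two bounds.

The proof rests on the following reduction. It shows that any further improvement for $s=\Theta(R)$ would carry over to all larger $s$.

\begin{theorem}\label{thm:transfer}
There is an absolute constant $C$ such that, for all integers $1\le j\le R$ and $s\ge3R$,
\[
\mu_j(s,R)\le C\max_{3R\le w\le10^4R}\mu_j(w,R).
\]
\end{theorem}

Theorem~\ref{thm:main} also applies to covering designs. Let $C(n,k,\ell)$ be the least number of $k$-subsets of an $n$-set needed to cover all its $\ell$-subsets. Erd\H{o}s and Spencer~\cite{ES} proved that
\[
C(n,k,\ell)\le\Bigl(1+\log\tbinom k\ell\Bigr)\tbinom n\ell\big/\tbinom k\ell .
\]
The complements of the blocks of a covering are exactly the edges of a Tur\'an $(n,n-\ell,n-k)$-system, so $C(n,k,\ell)\le t(n-\ell,n-k)\binom nk$. Since $\binom nk/\binom{n-\ell}{k-\ell}=\binom n\ell/\binom k\ell$, Theorem~\ref{thm:main} with $\varepsilon=1/2$ gives the following.

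\begin{corollary}
For all integers $1\le\ell<k\le n/3$,
\[
C(n,k,\ell)=O\Bigl((k-\ell)\tbinom n\ell\big/\tbinom k\ell\Bigr).
\]
\end{corollary}

\noindent This saves a factor of order $\log\frac{k}{k-\ell}$ over the Erd\H{o}s--Spencer bound whenever $k-\ell=o(k)$.

Our constructions start from the fact that any $s$ vectors in a space of dimension less than $s$ are dependent. Linear dependence was used for a Tur\'an problem in large uniformity by Ellis, Ivan, and Leader~\cite{EIL}. Closest to our setting is the work of Pikhurko, Yang, and Zhu~\cite{PYZ}, who used kernel vectors of a random matrix to keep the number of edges in each $(r+1)$-set small. We use kernel vectors to force edges instead. For $s$ very large compared with $R$ we also need the recursion of Pikhurko~\cite{Pikhurko}, which has a precursor for covering codes in the work of Krivelevich, Sudakov, and Vu~\cite{KSV}.

Section~\ref{sec:prelim} introduces systems with a small probability of error and proves a counting lemma for subcodes. Section~\ref{sec:main} treats the range $s=\Theta(R)$ and derives Theorem~\ref{thm:main} from Theorem~\ref{thm:transfer}, which is proved in Section~\ref{sec:transfer}.

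\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$, and $G[S]$ for the family of edges of $G$ contained in $S$. Throughout the proofs, integers $1\le j\le R$ are given, and no implicit constant depends on them. For $s>R$ we abbreviate $\mu_j(s,R)$ to $\mu(s)$.

An $(s-R)$-graph $G$ \emph{covers} an $s$-set $S$ if $|G[S]|\ge j$. It is an \emph{$s$-system} if it covers every $s$-set of its vertices. Since $\binom sR\ge R+1$, the complete $(s-R)$-graph is an $s$-system. The \emph{cost} of a possibly random $(s-R)$-graph $G$ on $n\ge s$ vertices is
\[
\tbinom sR\,\E|G|\big/\tbinom n{s-R}=\E\,|G[S]|,
\]
where $S$ is a uniformly random $s$-set independent of $G$. Passing to a random induced subgraph shows that the minimum cost of an $s$-system on $n$ vertices is nondecreasing in $n$. Its limit is $\mu(s)$. Hence on any set of at least $s$ vertices there is an $s$-system of cost at most $\mu(s)$. We call such a system \emph{cheap}.

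We use the standard Chernoff--Hoeffding bounds. If $X$ is binomial with mean $\lambda$, then
\begin{equation}\label{eq:chernoff}
\Prb[X\le\lambda/2]\le e^{-\lambda/8},\qquad
\Prb[X\ge2\lambda]\le e^{-\lambda/3},\qquad
\Prb\bigl[|X-\lambda|\ge\lambda/10\bigr]\le2e^{-\lambda/300}.
\end{equation}
Moreover, for $\gamma>0$,
\begin{equation}\label{eq:hoeffding}
\sum_{i\le(1/2-\gamma)s}\binom si\le2^se^{-2\gamma^2s}.
\end{equation}

\begin{definition}
An \emph{$s$-scheme of cost $m$ and error $\delta$} specifies, for each $n\ge s$, a random $(s-R)$-graph on $[n]$ of cost at most $m$ which covers any given $s$-set with probability at least $1-\delta$.
\end{definition}

The union of $L$ independent copies of such a scheme has cost $Lm$ and error $\delta^L$. The next lemma gives the simplest scheme and a crude bound. Its second part is a form of the blow-up argument behind the first bound in Theorem~\ref{thm:known}.

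\begin{lemma}\label{lem:crude}
Let $s>R$.
\begin{enumerate}
\item[(i)] For every $m\ge2R$ there is an $s$-scheme of cost $m$ and error $e^{-m/8}$.
\item[(ii)] We have $\mu(s)\le13s^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $r=s-R$. For (i), take the complete $r$-graph if $m\ge\binom sr$. Otherwise include each $r$-set independently with probability $m/\binom sr$, and apply~\eqref{eq:chernoff}, noting that $j\le m/2$.

For (ii), the complete $r$-graph suffices if $r\le2$, so let $r\ge3$. Set $N=r^2\binom sr\ge s$ and $m=8s\log N\le12s^2$. Apply (i) on $[N]$, and add $j$ edges inside each uncovered $s$-set. The expected number of added edges is at most $j\binom NsN^{-s}\le1$, and each edge contributes at most $1$ to the cost. Thus some $s$-system $G_0$ on $[N]$ has cost at most $m+1$.

Now choose a uniformly random map $\varphi:[n]\to[N]$. Let $G$ consist of the $r$-sets $e$ such that $\varphi$ is not injective on $e$ or $\varphi(e)\in G_0$. An $s$-set on which $\varphi$ is injective is covered because $G_0$ is an $s$-system. Any other $s$-set contains at least $\binom{s-2}{R}\ge R+1$ edges. The cost of $G$ is at most
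\[
\tbinom sr\tbinom r2/N+m+1\le12s^2+\tfrac32\le13s^2.\qedhere
\]
\end{proof}

A \emph{random code with $M$ checks} is the kernel $\cC\le\F_2^n$ of a uniformly random $M\times n$ binary matrix. It contains any given $k$-dimensional subspace with probability $2^{-kM}$. For $S\subseteq[n]$, let $\cC(S)$ be the space of words of $\cC$ whose support lies in $S$. For every outcome,
\begin{equation}\label{eq:dim}
\dim\cC(S)\ge|S|-M .
\end{equation}

The \emph{support} $\supp V$ of a subspace $V\le\F_2^n$ is the union of the supports of its words. Suppose that $\dim V=k$ and that $S$ is an $s$-set containing $\supp V$. Each $x\in S$ defines a linear functional $c\mapsto c_x$ on $V$. Grouping the elements of $S$ by their functionals divides $S$ into $2^k$ \emph{cells}, some possibly empty. The \emph{zero cell} is $S\setminus\supp V$, and we denote its size by $u(V)$. The \emph{profile} of $V$ consists of $u(V)$ and the multiset of the sizes of the other cells. It depends only on $V$ and $s$, and not on the choice of $S$. In the same way, the fibres of a uniformly random map $[s]\to\F_2^k$ define a random profile, whose zero cell is the fibre over $0$. We write $\Prb_{s,k}[\cP]$ for the probability that this profile belongs to a set $\cP$.

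If $u(V)>R$, then to \emph{complete} $V$ means to fix a cheap $u(V)$-system $G_V$ on $[n]\setminus\supp V$ and to take all sets $\supp V\cup e$ with $e\in G_V$. These sets have size $s-R$, and they cover every $s$-set that contains $\supp V$.

\begin{lemma}\label{lem:subcodes}
Let $k\ge1$, $d\ge0$ and $n\ge s>k+d$. Let $\cC$ be a random code with $s-k-d$ checks, and let $\cP$ be a set of profiles.
\begin{enumerate}
\item[(i)] For every $s$-set $S$, the expected number of $k$-dimensional subspaces of $\cC(S)$ with profile in $\cP$ is at most $4\cdot2^{kd}\,\Prb_{s,k}[\cP]$.
\item[(ii)] Suppose that the zero cell of each profile in $\cP$ has some size $u>R$ with $\mu(u)\le m$. Completing all $k$-dimensional subspaces of $\cC$ with profile in $\cP$ gives an $(s-R)$-graph of cost at most $4m\cdot2^{kd}\,\Prb_{s,k}[\cP]$.
\end{enumerate}
\end{lemma}

\begin{proof}
A $k$-dimensional binary space has $2^{k^2}\prod_{i=1}^k(1-2^{-i})\ge2^{k^2}/4$ ordered bases. An ordered basis of a subspace $V\le\F_2^S$ is a map $S\to\F_2^k$ whose fibres are the cells of $V$. Hence at most $4\cdot2^{ks-k^2}\Prb_{s,k}[\cP]$ subspaces of $\F_2^S$ of dimension $k$ have profile in $\cP$. Each lies in $\cC$ with probability $2^{-k(s-k-d)}$, which proves (i).

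For (ii), fix all the systems $G_V$ before choosing $\cC$, and let $S$ be a uniformly random $s$-set independent of $\cC$. Conditional on $V\le\cC(S)$, the set $S\setminus\supp V$ is a uniformly random $u(V)$-subset of $[n]\setminus\supp V$. It therefore contains at most $m$ edges of $G_V$ on average. Sum over $V$ and use (i).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

In this section we show that an exponentially small error can be removed at the loss of a constant factor. Adding edges for each uncovered $s$-set separately does not achieve this, because there may be $\Omega(n^s)$ such sets. Instead, we arrange that the covering of an $s$-set $S$ is decided on a subset $U$ with fewer than $r=s-R$ elements. A failure can then be recognised inside an $r$-set, and we can afford to include all $r$-sets that display one.

The set $U$ will be the zero set of a word of $\cC(S)$. Requiring all $R$ omitted vertices to lie in a prescribed half of $S$ would raise the cost by a factor exponential in $R$. With a code there is no such loss, since $S$ always contains a suitable word and contains only a bounded number of words on average.

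\begin{lemma}\label{lem:error}
Let $0<\gamma<1/2$ and $R\le(1/2-\gamma)s$. Suppose that for every integer $u>R$ with $s/3\le u<s$ there is a $u$-scheme of cost $m$ and error $4^{-s}$. Then $\mu(s)=O_\gamma(m+1)$.
\end{lemma}

\begin{proof}
Put $r=s-R$, and let $d\ge2$ be the least integer with $2^{-d}\le\gamma$. As $\mu(s)\le2^s$, we may assume that $s>d$. Let $n\ge s$, and let $\cC\le\F_2^n$ be a random code with $s-d$ checks. Let $I$ be the set of integers $u>R$ with $s/3\le u<s$. For each $u\in I$, choose a $(u-R)$-graph $G_u$ on $[n]$, independently of $\cC$, as follows. If $u<r$, sample $G_u$ from the given $u$-scheme. If $u\ge r$, let $G_u$ be a cheap $u$-system.

Define two $r$-graphs on $[n]$. The edges of $G'$ are the sets $\supp c\cup e$, where $c\in\cC$ has weight $s-u$ for some $u\in I$, and $e\in G_u$ is disjoint from $\supp c$. Call a set $U$ \emph{bad} if $|U|\in I$ and $G_{|U|}$ does not cover $U$. Every bad set has fewer than $r$ elements. The edges of $G''$ are the $r$-sets that contain a bad set.

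We first check that $G'\cup G''$ is always an $s$-system. Let $S$ be an $s$-set. By~\eqref{eq:dim}, the space $\cC(S)$ has a $d$-dimensional subspace $K$. Each coordinate vanishes on at least $2^{d-1}-1$ of the $2^d-1$ nonzero words of $K$. Averaging, as in the Plotkin bound, gives a nonzero $c\in K$ for which the size $u$ of $U=S\setminus\supp c$ satisfies
\[
u\ge\frac{2^{d-1}-1}{2^d-1}\,s .
\]
The right-hand side is at least $s/3$ and exceeds $(1/2-2^{-d})s\ge R$. Thus $u\in I$. If $U$ is not bad, then the edges of $G_u[U]$ give at least $j$ edges of $G'[S]$. If $U$ is bad, then $s-u\ge R+1$, and $S$ contains $\binom{s-u}{R}\ge R+1$ edges of $G''$ through $U$.

Next we estimate the cost, with $S$ uniformly random. A given nonzero vector lies in $\cC$ with probability $2^{d-s}$, and a uniformly random $u$-subset of $S$ is a uniformly random $u$-subset of $[n]$. Since $r\ge(1/2+\gamma)s$, Lemma~\ref{lem:crude}(ii) and~\eqref{eq:hoeffding} give
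\[
\E|G'[S]|\le2^{d-s}\Bigl(m\sum_{u<r}\tbinom su+13s^2\sum_{u\ge r}\tbinom su\Bigr)
\le2^d\bigl(m+13s^2e^{-2\gamma^2s}\bigr)=O_\gamma(m+1).
\]
The set $S$ has a bad subset with probability at most $2^s\cdot4^{-s}$, and it has at most $2^s$ subsets of size $r$. Hence $\E|G''[S]|\le1$. Some outcome of $G'\cup G''$ is therefore an $s$-system of cost $O_\gamma(m+1)$, and we let $n\to\infty$.
\end{proof}

\begin{proposition}\label{prop:linear}
If $0<\gamma<1/2$ and $R\le(1/2-\gamma)s$, then $\mu(s)=O_\gamma(s)$.
\end{proposition}

\begin{proof}
For each $u>R$, Lemma~\ref{lem:crude}(i) gives a $u$-scheme of cost $12s$ and error $e^{-3s/2}\le4^{-s}$. Apply Lemma~\ref{lem:error}.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:transfer}]
Take $j=R=s-r$. The hypothesis $s\le(2-\varepsilon)r$ implies $R\le(1/2-\varepsilon/4)s$. If $s<3R$, then Proposition~\ref{prop:linear} gives $\mu(s)=O_\varepsilon(R)$. If $s\ge3R$, then the same proposition with $\gamma=1/6$ gives $\mu(w)=O(R)$ for all $3R\le w\le10^4R$, and so $\mu(s)=O(R)$ by Theorem~\ref{thm:transfer}. The lower bound $\mu_R(s,R)\ge R$ is immediate from the definition of cost, and the first assertion follows from $t(s,r)\le t_R(s,r)$.
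\end{proof}

\section{Proof of Theorem~\ref{thm:transfer}}\label{sec:transfer}

In this section we put
\[
\mu^*:=\max_{3R\le w\le10^4R}\mu(w)\ge1 .
\]

The zero cell of a typical $k$-dimensional subspace has about $s/2^k$ elements, so completing a single subspace reduces $s$ to $\Theta(R)$ in one step. The difficulty is that this zero cell is too small with probability $e^{-\Theta(R)}$, whereas Lemma~\ref{lem:error} needs an error of $e^{-\Omega(s)}$. We therefore look at all hyperplanes of a space of dimension $k+1$. There are too many to complete them all, but those with an atypical cell are rare enough. The main point is that, if none of these can be completed, then $\cC(S)$ contains a word of almost full weight.

\begin{lemma}\label{lem:shrink}
If $2400R\le s\le e^R$, then there is an $s$-scheme of cost $5\mu^*$ and error $e^{-s/3}$.
\end{lemma}

\begin{proof}
Choose $k\ge1$ such that $\lambda:=s/2^k$ satisfies $1200R\le\lambda<2400R$. Let $\cC'$ be a random code with $s-k$ checks, and let $\cC\supseteq\cC'$ be the code defined by the first $s-k-1$ of them. A $k$-dimensional subspace $V$ with $|\supp V|\le s$ is \emph{usable} if $u(V)>R$. It is \emph{balanced} if each of its $2^k$ cells, including the zero cell, has size between $0.9\lambda$ and $1.1\lambda$. Balanced subspaces are usable. Form $G$ by completing
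\begin{enumerate}
\item[(a)] every balanced subspace of $\cC'$, and
\item[(b)] every usable subspace of $\cC$ that is not balanced.
\end{enumerate}

By Lemma~\ref{lem:subcodes}(ii) with $d=0$, part (a) has cost at most $4\mu^*$. Each fibre of a random map $[s]\to\F_2^k$ has binomial size with mean $\lambda$. By~\eqref{eq:chernoff}, the random profile is unbalanced with probability at most $2^{k+1}e^{-\lambda/300}\le2^{k+1}e^{-4R}$. Hence Lemma~\ref{lem:crude}(ii) and Lemma~\ref{lem:subcodes}(ii) with $d=1$ bound the cost of part (b) by
\[
4\cdot13s^2\cdot2^k\cdot2^{k+1}e^{-4R}=104\lambda^{-2}s^4e^{-4R}\le1 .
\]
The total cost is at most $5\mu^*$.

Now suppose that an $s$-set $S$ is not covered by $G$. We claim that some nonzero word of $\cC(S)$ vanishes on at most $s/1200$ elements of $S$.

By~\eqref{eq:dim} we can choose a $k$-dimensional space $W\le\cC'(S)$ and a $(k+1)$-dimensional space $K$ with $W\le K\le\cC(S)$. Since $S$ is not covered, no subspace of $K$ has been completed. Thus every usable hyperplane of $K$ is balanced, and $W$ is not usable.

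Let $\Gamma$ be the dual space of $K$. For $g\in\Gamma$, let $a(g)$ be the number of $x\in S$ for which the functional $c\mapsto c_x$ on $K$ equals $g$. The hyperplanes of $K$ are the spaces $\ker g$ with $g\ne0$. The cells of $\ker g$ correspond to the pairs $\{h,h+g\}\subseteq\Gamma$ and have sizes $a(h)+a(h+g)$, with the zero cell corresponding to $\{0,g\}$. Put
\[
A:=\{g\in\Gamma\setminus\{0\}:a(0)+a(g)>R\}.
\]
The two facts above give
\begin{equation}\label{eq:balanced}
a(0)\le R\qquad\text{and}\qquad 0.9\lambda\le a(h)+a(h+g)\le1.1\lambda\quad\text{for all }g\in A,\ h\in\Gamma .
\end{equation}

The average value of $a$ is $\lambda/2>R$, while $a(0)\le R$. Hence $A$ has an element $g^*$. By~\eqref{eq:balanced}, each of the $2^k$ pairs $\{h,h+g^*\}$ contains an element at which $a$ is at least $0.45\lambda>R$. This element is nonzero and lies in $A$. Therefore $|A|\ge2^k=|\Gamma|/2$.

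Moreover, $A$ is sum-free. Indeed, if $g$, $g'$ and $g+g'$ all belonged to $A$, then~\eqref{eq:balanced} would give
\[
2a(0)=\bigl(a(0)+a(g)\bigr)+\bigl(a(0)+a(g')\bigr)-\bigl(a(g)+a(g')\bigr)\ge0.7\lambda>2R,
\]
a contradiction. It follows that $|A|=2^k$ and that $g+A=\Gamma_0:=\Gamma\setminus A$ for every $g\in A$. Then
\[
\Gamma_0+\Gamma_0=(g^*+A)+(g^*+A)=A+A=\Gamma_0,
\]
so $\Gamma_0$ is a hyperplane of $\Gamma$. Thus $\Gamma_0=\{h\in\Gamma:h(c)=0\}$ for some nonzero $c\in K$. Every $h\in\Gamma_0$ has $a(h)\le R$. The number of elements of $S$ on which $c$ vanishes is therefore
\[
\sum_{h\in\Gamma_0}a(h)\le2^kR\le s/1200,
\]
which proves the claim.

A given nonzero vector lies in $\cC$ with probability $2^{k+1-s}$. By the claim and~\eqref{eq:hoeffding} with $\gamma=0.49$, the set $S$ is uncovered with probability at most
\[
2^{k+1}e^{-0.48s}\le se^{-0.48s}\le e^{-s/3}.\qedhere
\]
\end{proof}

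\begin{proposition}\label{prop:medium}
If $3R\le s\le e^R$, then $\mu(s)=O(\mu^*)$.
\end{proposition}

\begin{proof}
We may assume that $s>10^4R$. Then Lemma~\ref{lem:shrink} applies to every $u$ with $s/3\le u<s$. Thirteen independent copies of its $u$-scheme have cost $65\mu^*$ and error $e^{-13u/3}\le e^{-13s/9}\le4^{-s}$. Apply Lemma~\ref{lem:error} with $\gamma=1/4$.
\end{proof}

To remove the upper bound on $s$ we use Pikhurko's recursion~\cite{Pikhurko}; see also~\cite[Lemma~3.2]{LMWZZ}. We include the short proof because we need it for an arbitrary scheme.

\begin{lemma}\label{lem:recursion}
Let $s=p+z$ with $p,z>R$. If there is a $p$-scheme of cost $m$ and error $\delta$, then
\[
\mu(s)\le\binom sR\left(\frac{m}{\binom pR}+\frac{\delta\,\mu(z)}{\binom zR}\right).
\]
\end{lemma}

\begin{proof}
Put $r=s-R$. Sample $H$ on $[n]$ from the scheme and permute its vertices uniformly at random. Each $(p-R)$-set is then an edge of $H$ with probability at most $m/\binom pR$. Let $G'$ consist of the $r$-sets whose $p-R$ smallest elements form an edge of $H$. For each $p$-set $P$ not covered by $H$ with $y:=\max P\le n-z$, take a cheap $z$-system on $\{y+1,\dots,n\}$, and put the unions of $P$ with its edges into $G''$.

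An $s$-set is covered by $G'$ if its $p$ smallest elements form a set covered by $H$, and it is covered by $G''$ otherwise. Finally, $\E|G'|\le m\binom nr/\binom pR$ and
\[
\E|G''|\le\frac{\delta\,\mu(z)}{\binom zR}\sum_{y}\binom{y-1}{p-1}\binom{n-y}{z-R}\le\frac{\delta\,\mu(z)}{\binom zR}\binom nr.\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:transfer}]
Let $B:=\max\{\mu(w):3R\le w\le160R^2\}$. If $R\le62$, then $160R^2\le10^4R$ and $B\le\mu^*$. Otherwise $160R^2\le e^R$, and $B=O(\mu^*)$ by Proposition~\ref{prop:medium}. It thus suffices to prove that $\mu(s)\le60B$ for all $s\ge3R$. We use induction on $s$, and may assume that $s>160R^2$.

Put $z=\lfloor s/(2R)\rfloor$ and $p=s-z$. Then $3R\le z<s$ and $p\ge s/2>80R^2$. Choose $k\ge1$ such that $\lambda:=p/2^k$ satisfies $40R^2\le\lambda<80R^2$. Take a random code with $p-k$ checks. With profiles and completions defined for $p$-sets, complete all its $k$-dimensional subspaces $V$ with $\lambda/2\le u(V)\le2\lambda$. By Lemma~\ref{lem:subcodes}(ii), the cost is at most $4B$. By~\eqref{eq:dim}, every $p$-set contains the support of a $k$-dimensional subspace $V$ of the code. If the set is uncovered, then $u(V)\notin[\lambda/2,2\lambda]$. So by Lemma~\ref{lem:subcodes}(i) and~\eqref{eq:chernoff}, we obtain a $p$-scheme of cost $4B$ and error
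\[
\delta=4\bigl(e^{-\lambda/8}+e^{-\lambda/3}\bigr)\le8e^{-5R^2}.
\]

Since $p-R+1\ge s/4$ and $z-R+1\ge s/(4R)$, we have
\[
\frac{\binom sR}{\binom pR}\le\Bigl(1+\frac{z}{p-R+1}\Bigr)^R\le e^2
\qquad\text{and}\qquad
\frac{\binom sR}{\binom zR}\le(4R)^R\le e^{2R^2}.
\]
Lemma~\ref{lem:recursion} and the induction hypothesis now give
\[
\mu(s)\le4e^2B+8e^{-3R^2}\mu(z)\le30B+\tfrac12\cdot60B=60B.\qedhere
\]
\end{proof}

\section{Concluding remarks}

We have shown that the counting bound for $1-\pi(K_s^{(r)})$ is correct up to a factor $O_\varepsilon(s-r)$ when $s\le(2-\varepsilon)r$. We have not determined the order of magnitude of $\mu(s,R)$ for growing $R$. By Theorem~\ref{thm:transfer}, a bound $o(R)$ for $3R\le s\le10^4R$ would imply the same bound for all $s\ge3R$.

In our construction the factor $R$ is spent on making all edges equal in size. To see this, take a uniformly random $(s-1)\times n$ matrix over $\F_q$, and consider the supports of its nonzero kernel vectors. Every $s$-set contains such a support, and the expected number that it contains is less than $q/(q-1)$. The number of omitted vertices, however, is distributed essentially as $\mathrm{Bin}(s,1/q)$. Any cheaper way of correcting this fluctuation would be of interest.

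The restriction $s<2r$ has a related cause. The support of a typical binary kernel vector occupies half of the $s$-set, and it has to fit inside an edge. We do not know whether $t(s,r)=O\bigl((s-r)/\binom sr\bigr)$ holds for all $s>r$.

Finally, our method does not yield the shadow-complete systems of~\cite{LMWZZ}. In such a system the omitted $R$-set must be able to avoid any prescribed $(R+1)$-set, whereas the omitted sets guaranteed by our argument are typically confined to $O(R)$ vertices. The question of~\cite{LMWZZ} on $\pi(B_i^{(r)})$ for $i=\Theta(r)$ is therefore not answered here.

\end{document}
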